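\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathrm H}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\SING}{\mathrm{SING}^{+}}

\title{Tight Communication Bounds for Integer Matrix Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players hold $n\times n$ matrices of $k$-bit integers and want to know
whether their sum is singular over $\mathbb Q$. We prove that this takes
$\Omega(n^2\min\{k,\log(k+\log n)\})$ qubits of bounded-error
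communication for every $k\ge1$, even with prior entanglement and under the
promise of rank $n-1$ or $n$. This matches a randomized protocol of Wang,
whose lower bound was tight only for $k\ge n\log n$. For Boolean matrices
the lower bound rises from $\Omega(n^{3/2}\sqrt{\log n})$ to the optimal
$\Omega(n^2)$.

The hard matrix has one row of long entries, and its other private rows are
short, random and independent. We cancel the low Fourier frequencies
exactly in a uniform modular model, and then carry the cancellation over
to short entries by comparing Gram matrices. The comparison rests on a
moment estimate for cokernels of random integer matrices that holds for
groups of exponential size.
\end{abstract}

\section{Introduction}

In a two-party communication problem, Alice and Bob each see part of the
input and exchange messages until they know the answer. Only the length of
the messages is charged. We write $R^{\rm pub}_{1/3}$ for the worst-case
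number of bits needed with shared randomness, and $Q^*_{1/3}$ for the number
of qubits needed with shared entanglement. In both models the error is at
most $1/3$ on each promised input, and the number of rounds is unrestricted.

In the problem $\SING_{n,k}$, each player has an $n\times n$ matrix with
entries in $\{0,\ldots,2^k-1\}$, and they must decide whether the sum has
determinant zero. A special case is the partition problem, where each
player owns half of the rows of a single matrix.

Over a finite field a uniformly random matrix is a hard instance. Over
$\mathbb Q$ the players may work modulo any integer, with real
approximations, or with a mixture of these. A lower bound must defeat all
such tests together, using matrices whose entries may be single bits. We
show that this is possible with only a constant-factor loss.

\subsection{Previous results}

Chu and Schnitger~\cite{CS} determined the deterministic complexity, which
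is $\Theta(n^2k)$. They also describe Leighton's random-prime protocol, of
cost $O(n^2\log(nk))$. Clarkson and Woodruff~\cite{CW} proved a quadratic
lower bound for one-way protocols.

Over $\F_p$, the bounded-error complexity is $\Theta(n^2\log p)$ by a
Fourier argument of Sun and Wang~\cite{SW}. This was extended to rank
promises by Li, Sun, Wang and Woodruff~\cite{LSWW} and by Sherstov and
Storozhenko~\cite{SS}. Zhang, Wainwright and Jordan~\cite{ZWJ} pointed out
that the corresponding bound over the reals was not known.

The closest work, and the best we know of, is that of Wang~\cite{Wang}.
Theorems~1.1 and~1.2 there state that for all $k\ge1$ and large $n$,
\begin{align}
Q^*_{1/3}(\SING_{n,k})&=\Omega\bigl(\min\{n^{3/2}\sqrt{k\log n},\
 n^2\log(nk)\}\bigr),\label{eq:oldlower}\\
R^{\rm pub}_{1/3}(\SING_{n,k})&=O\bigl(n^2\min\{k,\log(k+\log n)\}\bigr).
 \label{eq:upper}
\end{align}
That paper asks whether Boolean inputs need quadratic communication,
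whether \eqref{eq:upper} is tight for short entries, and whether the
randomized and quantum complexities agree.

\subsection{Our results}

The answer to all three questions is yes.

\begin{theorem}[Tight lower bound]\label{thm:main}
There are absolute constants $c,n_0>0$ such that for all $n\ge n_0$ and
$k\ge1$,
\[
Q^*_{1/3}(\SING_{n,k})\ \ge\ c\,n^2\min\{k,\log(k+\log n)\}.
\]
This remains true if the sum is promised to have rank $n-1$ or $n$. For
even $n$ it also holds for the balanced partition problem.
\end{theorem}

\begin{corollary}
For all $k\ge1$ and large $n$, both $Q^*_{1/3}(\SING_{n,k})$ and
$R^{\rm pub}_{1/3}(\SING_{n,k})$ are
$\Theta(n^2\min\{k,\log(k+\log n)\})$.
\end{corollary}

The corollary combines Theorem~\ref{thm:main} with Wang's
protocol~\eqref{eq:upper}. The proof of the theorem uses no result
from~\cite{Wang}. Table~\ref{tab} compares the bounds. By the usual
simulation, the theorem also shows that a randomized $p$-pass streaming
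algorithm needs $\Omega(n^2/p)$ bits of memory to test a Boolean matrix,
given row by row, for singularity over the reals.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$k$ & Lower bound \eqref{eq:oldlower} & Theorem~\ref{thm:main}
 & Upper bound \eqref{eq:upper}\\
\midrule
$1$ & $n^{3/2}\sqrt{\log n}$ & $n^2$ & $n^2$\\
$\log n$ & $n^{3/2}\log n$ & $n^2\log\log n$ & $n^2\log\log n$\\
$\sqrt n$ & $n^{7/4}\sqrt{\log n}$ & $n^2\log n$ & $n^2\log n$\\
$\ge n\log n$ & $n^2\log k$ & $n^2\log k$ & $n^2\log k$\\
\bottomrule
\end{tabular}
\caption{Bounds in both bounded-error models, up to constant factors.}
\label{tab}
\end{table}

\subsection{Proof ideas}

\paragraph{One long row.}
The players hold a matrix $E$ with one more column than rows, and additive
shares of a last row. We compare a random vector in the row lattice of $E$
with the same vector plus a fixed shift. The Fourier transform in the shared
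row splits the communication operator into blocks, one for each frequency
$\theta$. A block is supported on the event $E\theta\approx0$, so it is tiny
unless $\theta$ is close to a rational point of moderate order.

We take from~\cite{Wang} the masks, the signed witness paired with the
Linial--Shraibman factorization, the dilation that hides small primes, the
distribution that is uniform modulo all small integers, and the smooth
frequency cutoff. The witness of~\cite{Wang} has long entries throughout its
core. Ours has a single long row, so the digit encoding is cheap.

\paragraph{Cancel in a uniform model, then transfer.}
The shift cancels the frequencies whose order has only small prime factors.
For the other rational frequencies we reweight $E$ by a polynomial in the
sizes of its kernels modulo primes, in the spirit of the finite-field
witnesses of~\cite{SW,SS}. The weight is close to $1$ in $L^1$. It
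cancels exactly when $E$ is uniform modulo every integer. For short entries
the cancellation is only approximate, but a Gram matrix comparison moves the
whole error into a term of small $L^2$ norm.

\paragraph{Moments for large groups.}
This comparison requires that $E$ annihilate about as many subgroups of each
type as a uniform matrix does. For a fixed group this is the moment method of
Wood~\cite{Wood}; see also~\cite{NW}. We need groups of order
$2^{\Omega(n)}$ and beyond. Following Kahn, Koml\'os and
Szemer\'edi~\cite{KKS}, we replace some rows by narrower ones. As in the
work of Hunter, Kwan, Sauermann and Sawhney~\cite{HKSS} on real corank, the
gain must be proportional to a dimension. We obtain such a gain for finite
subgroups from entropy inequalities.

\subsection{Open questions}

We do not determine the dependence on a vanishing advantage, or the
complexity of distinguishing rank $n$ from rank $n/2$ over $\mathbb Q$. Both
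are understood over finite fields~\cite{SS}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and collects tools.
Sections~\ref{sec:hard}--\ref{sec:param} deduce the theorem from a witness
lemma. Section~\ref{sec:witness} builds the witness from two further
lemmas, which the remaining subsections prove.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and constants}

Let $\T=\mathbb R/\Z$ and $e(x)=e^{2\pi ix}$. On $\T$, $\|x\|$ is the
distance to $0$, and $\|\cdot\|_\infty$ is the corresponding maximum norm on
$\T^m$. For $\omega\in\ell^1(\Z^m)$ put
$\widehat\omega(\theta)=\sum_r\omega(r)e(r\cdot\theta)$. For an abelian
group $X$, $X[q]$ is its $q$-torsion. The rank of a finite abelian group is
its least number of generators. Entropy $\Ent$ is in nats, and $\log$ is
binary.

Throughout, $h$ and $u=2^\ell\ge u_0$ are powers of two, and
\[
d=2h+1,\qquad m=3h+1,\qquad N=u^{\epsilon d},\qquad B=N^\eta,
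\qquad L=3u^6m.
\]
The letters $C,c$ denote positive absolute constants that may change from
line to line and do not depend on $\epsilon,\eta,u_0$. We choose first
$\epsilon$ small, then $\eta$ small, and then a large power of two $u_0$
with $u_0^{\epsilon\eta}\ge16$. Finally $h$ is sufficiently large. Thus
$5^m\le B$ and $L\le B$, and every expression $B^C/N$ below is $o(1)$. All
asymptotics are uniform in $u\ge u_0$. Hidden constants in $O(\cdot)$ and
$\Omega(\cdot)$ may depend on $\epsilon,\eta,u_0$.

\subsection{Protocols, random walks and Gram matrices}

We use two published theorems.

\begin{theorem}[Linial and Shraibman~\cite{LS}]\label{thm:LS}
The acceptance probabilities of a $t$-qubit protocol with prior entanglement
can be written as $\langle a_x,b_y\rangle$, where $x,y$ are the inputs and
$a_x,b_y$ are vectors of norm at most $2^t$.
\end{theorem}

\begin{theorem}[Price~\cite{Price}]\label{thm:price}
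Let $p_t$ be the law at time $t$ of a symmetric continuous-time random walk
on a finite abelian group, started at $0$. For each $x$, the ratio
$p_t(x)/p_t(0)$ is nondecreasing in $t$.
\end{theorem}

The next lemma is based on a case of the Birman--Koplienko--Solomyak
inequality for matrix square roots, whose proof we include. For operators,
$\|\cdot\|_2$ and $\|\cdot\|_4$ are Schatten norms.

\begin{lemma}[Gram transfer]\label{lem:gram}
Let $(f_i)$ and $(f_i^0)$ be finite families in two real Hilbert spaces,
with Gram matrices $G$ and $G_0$, where $\|G_0\|_2\le\|G\|_2$. For signs
$s_i$, put $K=\sum s_if_i\otimes f_i$ and
$K_0=\sum s_if_i^0\otimes f_i^0$. Then $K=K'+K''$, where
\[
\|K'\|_\op\le\|K_0\|_\op,\qquad \|K''\|_2^2\le4\|G-G_0\|_2\|G\|_2.
\]
\end{lemma}

\begin{proof}
Let $S$ be the diagonal matrix of signs. Polar decomposition gives
$K=JG^{1/2}SG^{1/2}J^*$ with a partial isometry $J$, and likewise
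$\|K_0\|_\op=\|G_0^{1/2}SG_0^{1/2}\|_\op$. Take
$K'=JG_0^{1/2}SG_0^{1/2}J^*$, and put $R=G^{1/2}-G_0^{1/2}$. A unit
eigenvector $v$ of $R$ with eigenvalue $\lambda$ satisfies
\[
|v^T(G-G_0)v|=|\lambda|\,v^T(G^{1/2}+G_0^{1/2})v\ge\lambda^2.
\]
Hence $\|R\|_4^2\le\|G-G_0\|_2$. Now apply H\"older's inequality to
$K''=J(RSG^{1/2}+G_0^{1/2}SR)J^*$.
\end{proof}

\section{The lower bound}

\subsection{Hard inputs and their witness}\label{sec:hard}

Let $S$ be a sum of independent variables: $2u^6$ fair bits, and one uniform
element of $\{0,\ldots,j-1\}$ for each $j\le u$. Let $\mu$ be the law of the
difference of two independent copies of $S$. It is supported on
$[-3u^6,3u^6]$, and
\begin{equation}\label{eq:mu}
0\le\widehat\mu(\xi)\le e^{-u^6(1-\cos2\pi\xi)}.
\end{equation}
Also, $\widehat\mu$ vanishes at the nonzero points of order at most $u$, and
$\mu(q\Z)\le1/u$ for $q>u$.

The columns correspond to variables $x_0,\ldots,x_{3h}$. The $3h\times m$
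matrix $E$ has three groups of $h$ rows:
\begin{itemize}
\item the public \emph{chain rows} $x_{j+1}-hx_j$, for $0\le j<h$;
\item Alice's rows $A$;
\item Bob's rows $A'$.
\end{itemize}
The entries of $A,A'$ lie in the support of $\mu$, so every row has
$\ell^1$ norm at most $L$. Alice also holds $v\in\{0,\ldots,U-1\}^m$, and
Bob holds $v'\in\{-2U,\ldots,2U\}^m$. The hard matrix is the square matrix
\[
\mathcal M=\begin{pmatrix}v'-v\\E\end{pmatrix}.
\]

\begin{proposition}[Hard inputs]\label{prop:hard}
Let $k\ge1$ and $u_0\le u\le\min\{u_02^k,\,k+\log h\}$. For some
$U=2^{O(hk)}$, distinguishing corank one from corank zero for $\mathcal M$
requires $\Omega(h^2\log u)$ qubits.
\end{proposition}

The symbol $\E$ refers to independent entries of $A,A'$ with law $\mu$. We
view a function $K(E)=K(A,A')$ as an integral operator on
$L^2(\mu^{h\times m})$. Its norm satisfies
$\|K\|_\op\le(\E|K|^2)^{1/2}$. Multiplying $K$ by $f(A)g(A')$ with
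$|f|,|g|\le1$ does not increase this norm.

Put $D=\prod_{p\le u}p^{\lfloor\log_pB\rfloor}$, the product being over
primes. Chebyshev's bound gives
$\log D\le C\epsilon du\le h(k+\log h)$. Write
$D=\sum_{j=0}^hy_jh^j$ with $0\le y_j<h$ for $j<h$, and put $y_j=0$ for
$j>h$. Then $\|y\|_1\le h^2+2^{hk}$, and
\begin{equation}\label{eq:y}
y\cdot x=Dx_0\quad\text{whenever $x$ satisfies the chain rows}.
\end{equation}
Set
\[
\delta'=\frac1{N\|y\|_1},\qquad\delta=\frac{\delta'}N,\qquad
U=\lceil N/\delta\rceil=2^{O(hk)}.
\]
Let $F_\delta(z)=\delta\,(\sin(\pi\delta z)/(\pi\delta z))^2$ be the Fej\'er
law on $\Z$, whose transform is $(1-\|\xi\|/\delta)_+$. Let $\rho_E$ be the
law of $\sum_ic_iE_i$, where the $E_i$ are the rows of $E$ and the $c_i$ are
independent with law $F_\delta$. Thus
\begin{equation}\label{eq:rho}
\widehat\rho_E(\theta)=\prod_i\bigl(1-\|E_i\cdot\theta\|/\delta\bigr)_+.
\end{equation}

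\begin{lemma}[Witness]\label{lem:witness}
There are an event $\mathcal G$ of probability $1-o(1)$ and a real function
$w(E)$ with $\E|w-1|\le1/100$ that have the following properties. On
$\mathcal G$, the rational kernel of $E$ is spanned by one vector, and this
vector has $x_0\ne0$. The signed measures
\[
\omega_E=\one_{\mathcal G}(E)\,w(E)\,\bigl(\rho_E-\rho_E(\cdot-y)\bigr)
\]
split as $\omega_E=\omega_E'+\omega_E''$, where $\E\|\omega''_E\|_1=o(1)$
and, for every $\theta\in\T^m$, the function
$E\mapsto\widehat{\omega'_E}(\theta)$ has operator norm at most
$3B^{-h/4}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Fix a protocol that uses at most $t$ qubits on all inputs and accepts the
singular promised inputs. Let $\mathcal P(E,r)\in[0,1]$ be its acceptance
probability for uniform $v$ and $v'=v+r$, counting an out-of-range $v'$ as a
rejection.

For $r\sim\rho_E$ we have $\|r\|_\infty\le U/2$ except with probability
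$O(h^2L/N)=o(1)$, since $\Pr[|c_i|>s]\le1/(\delta s)$. Also
$\|y\|_\infty\le U/2$. On $\mathcal G$, the top row $r$ gives corank one,
and by \eqref{eq:y} the top row $r+y$ gives corank zero. So on $\mathcal G$
the mean of $\mathcal P(E,r)-\mathcal P(E,r+y)$ lies in $[1/3-o(1),1]$, and
\[
\E\sum_r\omega_E(r)\mathcal P(E,r)\ge\tfrac13-\tfrac1{100}-o(1).
\]
The contribution of $\omega''$ is $o(1)$. For $\omega'$, take the vectors of
Theorem~\ref{thm:LS} and extend them by zero to all $v,v'\in\Z^m$. Its
contribution is
\[
U^{-m}\,\E\sum_{v,v'}\omega'_E(v'-v)\langle a_{A,v},b_{A',v'}\rangle.
\]
The Fourier transform in $v,v'$ diagonalizes this convolution. By Parseval
and Cauchy--Schwarz, its absolute value is at most
\[
U^{-m}\cdot3B^{-h/4}\cdot4^t\,U^{m/2}(5U)^{m/2}\le3\cdot4^tB^{1-h/4}.
\]
Hence $t=\Omega(h\log B)=\Omega(h^2\log u)$.
\end{proof}

\subsection{Local encoding}

\begin{lemma}\label{lem:encode}
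With the parameters of Proposition~\ref{prop:hard}, the players can form,
without communication, a square matrix of order $O(h)$ that has entries in
$\{0,\ldots,2^k-1\}$ and the same corank as $\mathcal M$. Each of its rows
is known to a fixed player.
\end{lemma}

\begin{proof}
Start from the system $\mathcal Mx=0$. Adding a variable, with one equation
that defines it from earlier variables, keeps the system square and
preserves the dimension of its solution space.

To evaluate a private form $a\cdot x$, write $a=\sum_{j<J}2^{kj}a^{(j)}$
with signed digits of absolute value below $2^k$. Introduce
\[
s_j=a^{(j)}\cdot x+(2^k-1)s_{j+1}+s'_{j+1},\qquad s_j'=s_j
\qquad(0\le j<J),
\]
where $s_J$ and $s_J'$ mean zero. Then $s_0=a\cdot x$. The $2h$ rows of
$A,A'$ need $J=O(1)$, and the two vectors $v,v'$ need $J=O(h)$. The original
private rows and the top row now become equations with coefficients $\pm1$.

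For the chain, take a Sylvester--Hadamard matrix $W$ of order $h$, so that
$WW^T=hI$. Introduce $z=W^T(x_0,\ldots,x_{h-1})^T$, and replace the chain
rows by $x_{j+1}=(Wz)_j$.

Finally, give each variable $x$ a partner $x^-$ with $x+x^-=0$, and use the
partners to remove negative coefficients. There are $O(h)$ variables. Each
equation is public or depends on one player's input, and we assign the
public ones to Alice.
\end{proof}

\subsection{Choosing the parameters}\label{sec:param}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a power of two $h=\Theta(n)$ such that the encoded matrix has order
at most $n/2$. Let $u$ be the largest power of two that is at most
$\min\{u_02^k,k+\log h\}$. For large $n$ we have $u\ge u_0$ and
$\log u=\Theta(\min\{k,\log(k+\log n)\})$. Pad with an identity block to
order $n$. If $n$ is even, share out the new rows so that each player has
$n/2$ rows. Each player puts zeros in the other's rows. Now apply
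Proposition~\ref{prop:hard}.
\end{proof}

\subsection{Constructing the witness}\label{sec:witness}

Let $V\le\T^m$ be the group on which the chain rows vanish, and let
$\mathcal R$ be the set of its points of order at most $B$. A point of
$\mathcal R$ is \emph{rough} if its order has a prime factor larger than
$u$, and \emph{smooth} otherwise. The order of a smooth point divides $D$.
Call $\theta\in\T^m$ \emph{$\delta$-concentrated} if
\[
\Pr_{a\sim\mu^m}[\|a\cdot\theta\|\le\delta]\ge B^{-1/2}.
\]
We need two facts, proved in Sections~\ref{sec:weight}
and~\ref{sec:concentrated}.

\begin{lemma}[Weight]\label{lem:weight}
There is a real function $w(E)$ such that, with
$K_\theta=w\,\one[E\theta=0]$:
\begin{enumerate}
\item[(a)] $\E|w-1|\le1/100$;
\item[(b)] $\E[(1+w^2)\,\#\{\theta\in\mathcal R:E\theta=0\}]\le B^C$;
\item[(c)] for rough $\theta$ we can write $K_\theta=K'_\theta+K''_\theta$,
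 where $\|K'_\theta\|_\op\le B^{-h/4}$ and
 $\sum_{\theta\text{ rough}}\E|K''_\theta|^2\le B^C/N$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Concentrated frequencies]\label{lem:good}
Let $0<\delta\le1/N$. With probability at least $1-C/N$:
\begin{enumerate}
\item[(a)] $E$ has no nonzero rational kernel vector with $x_0=0$;
\item[(b)] every $\delta$-concentrated $\theta$ with
 $\|E\theta\|_\infty\le\delta$ is within $N\delta$, in the maximum norm, of
 a point of order at most $B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Let $\mathcal G$ be the event that Lemma~\ref{lem:good} holds and
$|w|\le\sqrt N$. By Markov's inequality, $\Pr[\mathcal G^c]\le B^C/N$.
Lemma~\ref{lem:good}(a) gives the assertion about the kernel.

Put $\beta=(2F_{2\delta'}-F_{\delta'})^{\otimes m}$ and
$\bar\beta=(2F_{2\delta'}+F_{\delta'})^{\otimes m}$. Then
$|\beta|\le\bar\beta$ and $\|\bar\beta\|_1=3^m$. Both transforms vanish
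outside the cube of radius $2\delta'$. Also $0\le\widehat\beta\le1$, with
$\widehat\beta=1$ on the cube of radius $\delta'$.

Distinct points $\theta_0\in\T^m$ of order at most $B$ are at least $B^{-2}$
apart, so the translates $\widehat\beta(\theta-\theta_0)$ have disjoint
supports. Split $\widehat\omega_E$ by multiplying it with these translates
and with the remainder $1-\sum_{\theta_0}\widehat\beta(\theta-\theta_0)$.

\emph{The remainder.}
If $\theta$ is $\delta$-concentrated, this piece is zero for every $E$, by
\eqref{eq:rho} and Lemma~\ref{lem:good}(b). Otherwise
$\Pr[\widehat\rho_E(\theta)\ne0]\le B^{-h}$, so the operator norm is at most
$2\sqrt N\,B^{-h/2}\le B^{-h/4}$. We put this piece in $\omega'$.

If $\widehat\beta(\theta-\theta_0)\widehat\rho_E(\theta)\ne0$, then
$\|E\theta_0\|_\infty\le\delta+2L\delta'<1/B$, which forces $E\theta_0=0$.
So only $\theta_0\in\mathcal R$ contribute, and the piece at $\theta_0$ is
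\begin{equation}\label{eq:piece}
\one_{\mathcal G}K_{\theta_0}(E)\;\widehat\beta(\theta-\theta_0)\;
\widehat\rho_E(\theta)\,(1-e(y\cdot\theta)).
\end{equation}

\emph{Smooth points.}
Here $y\cdot\theta_0=0$ by \eqref{eq:y}. So \eqref{eq:piece} is the
transform of $\one_{\mathcal G}K_{\theta_0}\rho_E$ convolved with a
modulation of $\beta-\beta(\cdot-y)$. A unit shift changes $F_{\delta'}$ by
at most $C\delta'$ in $\ell^1$. Hence
\[
\|\beta-\beta(\cdot-y)\|_1\le C3^m\delta'\|y\|_1=C3^m/N.
\]
By Lemma~\ref{lem:weight}(b), the smooth pieces have total expected $\ell^1$
norm at most $B^C/N$. We put them in $\omega''$.

\emph{Rough points.}
Write $\one_{\mathcal G}K_{\theta_0}=K'_{\theta_0}+J_{\theta_0}$, where
$J_{\theta_0}=K''_{\theta_0}-\one_{\mathcal G^c}K_{\theta_0}$. The factor
\eqref{eq:rho} is a product of a function of $A$ and a function of $A'$,
each bounded by one. So the terms with $K'$ have operator norm at most
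$2B^{-h/4}$ at each $\theta$, and we put them in $\omega'$.

The terms with $J$ add up to the convolution of $\rho_E-\rho_E(\cdot-y)$ with
the function $r\mapsto\beta(r)\sum_{\theta_0}J_{\theta_0}e(-r\cdot\theta_0)$.
These characters are orthogonal under $\bar\beta$. By Cauchy--Schwarz and
Lemma~\ref{lem:weight}, the expected $\ell^1$ norm is at most
\[
2\cdot3^m\,\E\Bigl(\sum_{\theta_0}|J_{\theta_0}|^2\Bigr)^{1/2}
\le2\cdot3^m\Bigl((B^C/N)^{1/2}+(\Pr[\mathcal G^c]\,B^C)^{1/2}\Bigr)=o(1).
\]
We put them in $\omega''$.
\end{proof}

\subsection{Finite subgroups in random kernels}

For $\xi$ in a torus of any dimension, put
$\mathcal E(\xi)=\sum_i(1-\cos2\pi\xi_i)$. For a finite subgroup $X$, define
\[
M_j(X)=\sum_{\xi\in X}e^{-4^j\mathcal E(\xi)},\qquad
P_j(X)=\frac{M_j(X)}{|X|},\qquad
\Delta_j(X)=\ln\frac{M_{j-1}(X)}{M_j(X)}\ge0.
\]
The function $e^{-4^j\mathcal E}$ is the transform of a continuous-time walk
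on the integer lattice at time $4^j$. We call a sample of this law a
\emph{row of scale $j$}. It annihilates $X$ with probability $P_j(X)$.

For $Y\le X$, the ratio $P_j(Y)/P_j(X)$ is a sum of ratios $p_t(x)/p_t(0)$
for the projected walk on the dual group of $X$.
Theorem~\ref{thm:price} therefore gives
\begin{equation}\label{eq:mono}
\Delta_j(Y)\le\Delta_j(X)\qquad(Y\le X).
\end{equation}
The next lemma says that $\Delta_j$ behaves like a dimension.

\begin{lemma}[Dimension]\label{lem:dim}
Let $j\ge1$, $s\ge2$ and $\Delta=\Delta_j(X)$. Draw $\xi\in X$ with
probability $e^{-4^j\mathcal E(\xi)}/M_j(X)$. Let $\tilde\xi$ be its lift
with coordinates in $(-1/2,1/2]$, and let $\Gamma$ be the lattice of all
lifts of points of $X$. Then:
\begin{enumerate}
\item[(a)] $\Ent(\tilde\xi\bmod s\Gamma)\le C\Delta\ln s$;
\item[(b)] if $sX\le Y\le X$, then $M_j(X)/M_j(Y)\le s^{C\Delta}$;
\item[(c)] if $M_j(X)\ge2$, then $\Delta\ge c$;
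\item[(d)] if $X\le X'$ and $X'/X\cong\F_p^g$, then
 $P_j(X')/P_j(X)\le e^{\Delta-cg}$.
\end{enumerate}
\end{lemma}

Identify $V$ with $\T^d$ through the \emph{free coordinates}
$x_0,x_{h+1},\ldots,x_{3h}$. The private rows act on $V$ as a $2h\times d$
integer matrix $\bar E$ with independent, identically distributed rows. Let
$P(X)$ be the probability that one such row annihilates $X\le\T^d$. The
transform of a row at $\xi\in\T^d$ lies between $0$ and
$\prod_i\widehat\mu(\xi_i)$. Since $u^6=4^{3\ell}$, \eqref{eq:mu} gives
\begin{equation}\label{eq:sandwich}
1\le|X|P(X)\le M_{3\ell}(X).
\end{equation}

\begin{proposition}[Subgroup moments]\label{prop:moments}
Let $G$ be an abelian group of order at most $N$ and rank at most $d/4$, and
let $X$ be a uniformly random subgroup of $\T^d$ isomorphic to $G$. Then
\[
\text{\rm(a)}\quad\E_XM_{2\ell}(X)^d\le N^C,\qquad\qquad
\text{\rm(b)}\quad\E_X\bigl(|X|P(X)\bigr)^{2h}\le1+N^{-2}.
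\]
\end{proposition}

Lemma~\ref{lem:dim} and Proposition~\ref{prop:moments} are proved in
Sections~\ref{sec:dim} and~\ref{sec:moments}.

\subsection{A weight that cancels large primes}\label{sec:weight}

This subsection proves Lemma~\ref{lem:weight}. In the \emph{uniform model},
with expectation $\E_0$, the matrix $\bar E$ is uniform modulo
$\lfloor N\rfloor!$. There a row annihilates a group $X$ of order at most
$N$ with probability exactly $1/|X|$.

\subsubsection{Definition of the weight}

For a prime $p>u$, put $\Omega_{p,0}=1$, and for $I\ge1$ put
\[
\Omega_{p,I}(z)=\frac{p^2-z^2}{p^2-1}\prod_{i=2}^I\frac{p^i-z}{p^i-1},
\qquad
\psi_{p,I}=\Omega_{p,I}-\Omega_{p,I-1}=\sum_{j=0}^{I+1}a_{p,I,j}z^j.
\]
Then
\begin{equation}\label{eq:psi}
\psi_{p,I}(p^s)=0\quad(0\le s<I),\qquad
1+\sum_{I=1}^s\psi_{p,I}(p^s)=0\quad(s\ge1).
\end{equation}
We have $\psi_{p,1}=(1-z^2)/(p^2-1)$, and
$\psi_{p,I}=\Omega_{p,I-1}\cdot(1-z)/(p^I-1)$ for $I\ge2$. Expanding the
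products gives
\begin{equation}\label{eq:coeff}
\sum_j|a_{p,I,j}|\le Cp^{-\max\{I,2\}},\qquad |a_{p,I,j}|\le p^{CI-j^2/2}.
\end{equation}

Let $Z_p$ be the size of the right kernel of $\bar E$ modulo $p$. The left
kernel has size $Z_p/p$. For a uniformly random $j$-dimensional subspace
$Y\le\F_p^{2h}$, it follows that
\begin{equation}\label{eq:plant}
\pi_{p,j}:=\prod_{i=1}^j\frac{Z_p-p^i}{1-p^{i-d}}
=p^{jd}\,\Pr_Y[Y^T\bar E\equiv0\bmod p].
\end{equation}
Define
\[
w=\sum_b\ \prod_{p^I\parallel b}\ \sum_ja_{p,I,j}\,\pi_{p,j},
\]
where $b$ ranges over the positive integers up to $B$ with no prime factor
at most $u$. The term $b=1$ equals $1$. Expand this as
$w=1+\sum_\alpha\kappa_\alpha\pi_\alpha$, where each $\pi_\alpha$ is a
product $\prod_p\pi_{p,j_p}$ with $\prod_pp^{j_p}\le B^2$. By
\eqref{eq:coeff},
\begin{equation}\label{eq:kappa}
\sum_\alpha|\kappa_\alpha|\le\prod_{p>u}(1+Cp^{-2})-1\le C/u.
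\end{equation}

Define $\bar w\ge1$ by the same formula as $w$, with $|a_{p,I,j}|$ in place
of $a_{p,I,j}$ and $Z_p+p^i$ in place of $Z_p-p^i$. A monomial in the $Z_p$
counts the homomorphisms from a fixed group into $\ker\bar E\le\T^d$.
Expanding into monomials, and then into homomorphisms, gives
\begin{equation}\label{eq:expand}
w=\sum_i\gamma_i\one[\bar EX_i=0],\qquad
\bar w=\sum_i|\gamma_i|\one[\bar EX_i=0].
\end{equation}
Each $X_i$ has order at most $B^2$ and rank at most $2\log_uB$.

\subsubsection{Second moments}

Put $\Psi=\bar w^2\,\#\{\theta\in\mathcal R:\bar E\theta=0\}$. We claim that
\begin{equation}\label{eq:Psi}
\E_0\Psi\le B^C,\qquad 0\le\E\Psi-\E_0\Psi\le N^{-2}\,\E_0\Psi.
\end{equation}

In the uniform model, condition on $\bar E\theta=0$ for a fixed $\theta$.
The variables $Z_p$ remain independent. After a change of basis, all columns
but one are uniform. The standard corank bound for a uniform square matrix
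then gives $\Pr[Z_p=p^s]\le Cp^{-(s-1)^2}$. We also have
\[
\sum_{i=1}^j\max\{s,i\}\le j+\frac{j^2+s^2-(s-j)_+^2}2.
\]
With \eqref{eq:coeff}, this shows that when $Z_p=p^s$, the factor of
$\bar w$ indexed by $(p,I)$ is at most $p^{CI+s^2/2-(s-I-1)_+^2/2}$. Its
conditional second moment is therefore at most $p^{CI}$. Cauchy--Schwarz
over $b$ gives $\E_0[\bar w^2\mid\bar E\theta=0]\le B^C$. Since
$\sum_{\theta\in\mathcal R}\Pr_0[\bar E\theta=0]\le\sum_{q\le B}q^{d-2h}
\le B^2$, the first claim follows.

Next, $\Psi$ is a nonnegative combination of indicators $\one[\bar EX=0]$.
The groups have order at most $B^5$ and rank at most $4\log_uB+1\le d/4$,
and the coefficient of each depends only on its isomorphism type. So
\eqref{eq:sandwich} and Proposition~\ref{prop:moments}(b) give the second
claim. This proves Lemma~\ref{lem:weight}(b).

The same comparison applies to $\bar w$. By \eqref{eq:plant},
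$\pi_\alpha\ge0$ and $\E_0\pi_\alpha=1$. Comparing the two models term by
term, we get
\[
\E|w-1|\le\sum_\alpha|\kappa_\alpha|\,\E\pi_\alpha
\le\sum_\alpha|\kappa_\alpha|+(\E\bar w-\E_0\bar w)\le C/u+B^C/N^2.
\]
This proves Lemma~\ref{lem:weight}(a).

\subsubsection{Exact cancellation in the uniform model}

Fix a rough $\theta$. We show that $K_\theta$ has operator norm at most
$B^{-h/4}$ in the uniform model.

Expand $K_\theta$ in the characters $e(\langle\Theta,\bar E\rangle)$, where
$\Theta\in(\T^d)^{2h}$. Let $H_\Theta$ be the group generated by $\theta$ and
the rows of $\Theta$. The indicator of $\bar EX=0$ is the average of the
characters with $\Theta\in X^{2h}$. So by \eqref{eq:expand}, the coefficient
$\widehat K(\Theta)$ depends only on $H_\Theta$. It vanishes unless
$|H_\Theta|\le B^3$ and $H_\Theta$ has rank at most
$\varrho=2\log_uB+1$. The same holds for each function
$\pi_\alpha\one[\bar E\theta=0]$, whose coefficients are moreover
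nonnegative by \eqref{eq:plant}.

Let $H\ni\theta$ have order at most $B^3$. For a fixed $Y$, the characters
that are trivial on $\{Y^T\bar E\equiv0\bmod p\}$ are those with
$\Theta\in Y\otimes\T^d[p]$. Exactly $|H[p]|^j$ of them lie in $H^{2h}$.
Hence the coefficients of $\pi_\alpha\one[\bar E\theta=0]$, summed over
$\Theta\in H^{2h}$, give
\begin{equation}\label{eq:hom}
|H|^{2h}\,\E_0\bigl[\pi_\alpha\one[\bar EH=0]\bigr]=\prod_p|H[p]|^{j_p}.
\end{equation}
It follows that
\[
\sum_{\Theta\in H^{2h}}\widehat K(\Theta)
=\sum_b\prod_{p^I\parallel b}\psi_{p,I}(|H[p]|).
\]
By \eqref{eq:psi}, a nonzero term has $b$ dividing $|H|$. If $|H|\le B$, the
restriction $b\le B$ thus has no effect, and the sum factors over primes. It
is zero by \eqref{eq:psi}, because a prime $p>u$ divides $|H|$. Induction on
$H$ now shows that $\widehat K(\Theta)=0$ whenever $|H_\Theta|\le B$.

If $H$ has rank at most $\varrho$, at least half of the tuples in $H^{2h}$
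generate it. So \eqref{eq:kappa} and \eqref{eq:hom} give
\begin{equation}\label{eq:Khat}
|\widehat K(\Theta)|\le4B^{2\varrho}\,|H_\Theta|^{-2h}\,
\one[B<|H_\Theta|\le B^3].
\end{equation}

The operator norm of $K_\theta$ equals that of the symmetric matrix
$\widehat K(\Theta_1,\Theta_2)$, indexed by Alice's and Bob's halves of
$\Theta$. Let $H_i$ be generated by $\theta$ and the rows of $\Theta_i$.
Apply the Schur test with weights $|H_i|^{-3h/2}$.

Fix $\Theta_1$. There are at most $q^{d+1}$ groups $H$ that contain $H_1$
with index $q$, since this is a count of sublattices of index $q$ in $\Z^d$.
A relevant $H$ has at most $B^{3\varrho}$ subgroups $H_2$. Each $H_2$ with
$H_1+H_2=H$ has order at least $q$, and arises from at most $|H_2|^h$ tuples
$\Theta_2$. By \eqref{eq:Khat},
\begin{align*}
|H_1|^{3h/2}\sum_{\Theta_2}|\widehat K(\Theta_1,\Theta_2)|\,|H_2|^{-3h/2}
&\le4B^{5\varrho}\sum_{B<q|H_1|\le B^3}q^2\,(q|H_1|)^{-h/2}\\
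&\le4B^{5\varrho+9-h/2}\le B^{-h/4}.
\end{align*}

\subsubsection{Transfer to short entries}

By \eqref{eq:expand}, $K_\theta=\sum_i\operatorname{sgn}(\gamma_i)
f_i\otimes f_i$. Here $f_i$ is $|\gamma_i|^{1/2}$ times the indicator that
one player's $h$ rows annihilate $X_i+\langle\theta\rangle$. Let $G_\theta$
and $G_{0,\theta}$ be the Gram matrices of this family in the true and the
uniform model. By \eqref{eq:sandwich}, $G_\theta\ge G_{0,\theta}\ge0$
entrywise. Also
\[
\|G_\theta\|_2^2=\E\bigl[\bar w^2\one[\bar E\theta=0]\bigr],
\]
and likewise in the uniform model. Summing over $\theta\in\mathcal R$,
\[
\sum_\theta\|G_\theta\|_2^2=\E\Psi,\qquad
\sum_\theta\|G_\theta-G_{0,\theta}\|_2^2\le\E\Psi-\E_0\Psi.
\]
Apply Lemma~\ref{lem:gram} to each rough $\theta$. By Cauchy--Schwarz and
\eqref{eq:Psi}, $\sum\E|K''_\theta|^2\le B^C/N$. This proves
Lemma~\ref{lem:weight}(c). \qed

\subsection{Concentrated frequencies are nearly rational}
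\label{sec:concentrated}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Fix a prime $Q\in[N/2,N]$. The proof has three steps.

\emph{Step 1: exact kernel vectors.}
The group $V$ has at most $2Q^{2h}$ subgroups of order $Q$. By
Proposition~\ref{prop:moments}(b), the nonnegative numbers
$P(X)^{2h}-Q^{-2h}$ have sum at most $2N^{-2}$ over these subgroups.

A primitive integer kernel vector $x$ of $E$ gives a subgroup
$X=\langle x/Q\rangle$ of order $Q$ in $\ker E$. At most $2Q^{2h-1}$
subgroups have $x_0=0$. So (a) fails with probability at most $2/Q+2N^{-2}$.

Suppose instead that $\|x\|_\infty\le2B$. Then $a\cdot x$ takes at most $5LB$
values for $a\sim\mu^m$, and zero is the most likely value because
$\widehat\mu\ge0$. So $P(X)\ge2/Q$, and
$P(X)^{2h}\le2(P(X)^{2h}-Q^{-2h})$. Thus, except with probability
$4N^{-2}$, the matrix $E$ has no nonzero integer kernel vector with
$\|x\|_\infty\le2B$.

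\emph{Step 2: a small multiple.}
We show the following, except with probability $1/N$. For every
$(1/N)$-concentrated $\theta$ with $\|E\theta\|_\infty\le1/N$, there is an
integer $1\le q\le B$ with $\|q\theta\|_\infty\le1/(4L)$.

Round $\theta$ to a point $\theta'\in\T^m[Q]$ within distance $1/Q$. If
$\|a\|_1\le L$ and $\|a\cdot\theta\|\le1/N$, then $a\cdot\theta'$ is a
multiple of $1/Q$ with $\|a\cdot\theta'\|\le2L/Q$. So $E\theta'$ lies in a
fixed set of at most $(5L)^{3h}$ values. If $\theta'=0$, take $q=1$.
Otherwise put $X=\langle\theta'\rangle$. By Fourier inversion and
\eqref{eq:mu}, each value of $a\cdot\theta'$ has probability at most
$P_{3\ell}(X)$ for $a\sim\mu^m$.

Call $\theta'$ \emph{spread} if $M_{2\ell}(X)\ge25L^2u\,M_{3\ell}(X)$. Given
the value of $E\theta'$, the chain rows determine $\theta'$ from its vector
$\xi\in\T^d[Q]$ of free coordinates. Dropping coordinates shows that
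$P_{2\ell}(X)\le P_{2\ell}(\langle\xi\rangle)$. So the probability that some
spread $\theta'$ has $E\theta'$ in our fixed set is at most
\[
(5L)^{3h}(25L^2u)^{-2h}\sum_{\xi\in\T^d[Q]}P_{2\ell}(\langle\xi\rangle)^{2h}
\le u^{-2h}N^C\le1/N.
\]
Here we used Proposition~\ref{prop:moments}(a) and $P_{2\ell}\ge1/Q$.

We may therefore assume that $\theta'$ is not spread. Some
$j\in(2\ell,3\ell]$ then has $\Delta_j(X)\le\ln(25L^2u)/\ell$. Concentration
gives $M_j(X)\ge QP_{3\ell}(X)\ge Q/(5L\sqrt B)$. Apply
Lemma~\ref{lem:dim}(a) with $s=16L$. Some class modulo $s\Gamma$ has
probability at least $s^{-C\Delta_j}$, while each point has probability at
most $1/M_j$. Since
\[
\ln(5Ls^{C\Delta_j})\le C(\ell+\ln^2h)\le\ln\sqrt B,
\]
that class contains at least $Q/B$ lifts from the unit cube. Subtract one of
them from all of them and divide by $s$. This gives at least $Q/B$ distinct
elements of $X$ of norm at most $1/s$. Two of these differ by $q\theta'$
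with $1\le q\le B$. Hence $\|q\theta\|_\infty\le2/s+B/Q\le1/(4L)$.

\emph{Step 3: rescaling.}
Let $\theta$ be as in (b). By Step 2, $\theta=\theta_0+\sigma$, where
$q\theta_0=0$ for some $q\le B$, and $\sigma\in\mathbb R^m$ has
$\|\sigma\|_\infty\le1/(4Lq)$. If $\|a\|_1\le L$ and
$\|a\cdot\theta\|\le\delta$, then $\|a\cdot\theta_0\|<1/q$. So
$a\cdot\theta_0=0$ and $|a\cdot\sigma|\le\delta$.

Suppose that $\|\sigma\|_\infty>N\delta$, and put
$\sigma_1=\sigma/\|\sigma\|_\infty$. All the rows $a$ just considered satisfy
$|a\cdot\sigma_1|\le1/N$, so Step 2 applies to $\sigma_1$ modulo one. It
gives $q_1\le B$ and $x\in\Z^m$ with $\|q_1\sigma_1-x\|_\infty\le1/(4L)$.
Then $x\ne0$, $\|x\|_\infty\le2B$, and $|E_i\cdot x|\le B/N+1/4<1$ for every
row. Hence $Ex=0$, which Step 1 excludes.
\end{proof}

\subsection{Entropy and dimension}\label{sec:dim}

We use two standard consequences of submodularity; see \cite{Tao} and
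\cite[Appendix~A]{GGMT}. If $Z$ is independent of the pair $(Z_1,Z_2)$, then
\begin{equation}\label{eq:ruzsa}
\Ent(Z_1-Z_2)+\Ent(Z)\le\Ent(Z_1-Z)+\Ent(Z-Z_2).
\end{equation}
If all three variables are independent, then
\begin{equation}\label{eq:KV}
\Ent(Z+Z_1+Z_2)+\Ent(Z)\le\Ent(Z+Z_1)+\Ent(Z+Z_2).
\end{equation}
The logarithmic bound on sums of dilates below is a known type of estimate,
which for sets goes back to Bukh~\cite{Bukh}. Using it to bound the entropy
of a residue class follows an idea in~\cite{GMT}.

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
Put $t=4^j$, and let $\xi',\xi''$ be independent copies of $\xi$. Jensen's
inequality gives
\[
\Delta=\ln\E e^{3t\mathcal E(\xi)/4}\ge\tfrac34t\,\E\mathcal E(\xi).
\]
Let $\zeta=\xi\pm\xi'$. Then $\E\mathcal E(\zeta)\le4\,\E\mathcal E(\xi)$.
The Gibbs variational principle gives
\[
\Ent(\zeta)-\tfrac t4\E\mathcal E(\zeta)\le\ln M_{j-1}(X)
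=\Delta+\Ent(\xi)-t\,\E\mathcal E(\xi).
\]
Hence $\Ent(\zeta)\le\Ent(\xi)+\Delta$.

We next pass to the lifts. The carry $\tilde\xi\pm\tilde\xi'-\tilde\zeta$
has coordinates in $\{0,\pm1\}$. Put $q_i=\Pr[\|\xi_i\|\ge1/8]$, so that
$\sum_iq_i\le C\Delta$. The event $\|\zeta_i\|\ge1/4$ has probability at
most $2q_i$. Outside this event, a nonzero carry in coordinate $i$ requires
both $\|\xi_i\|$ and $\|\xi_i'\|$ to exceed $1/4$, which has probability at
most $q_i^2$. So, given $\zeta$, this coordinate of the carry has entropy at
most $Cq_i$. Writing
\[
f(s)=\Ent(\tilde\xi+s\tilde\xi')-\Ent(\tilde\xi),
\]
we conclude that $f^*:=\max\{f(1),f(-1)\}\le C\Delta$.

Apply \eqref{eq:ruzsa} with $Z_1=\tilde\xi+s\tilde\xi'$,
$Z_2=\mp\tilde\xi'$ and $Z=\tilde\xi''$, and then apply \eqref{eq:KV}. This
gives $f(s\pm1)\le f(s)+2f^*$. In particular, $f(-2)\le3f^*$. Next apply
\eqref{eq:ruzsa} with $Z_1=\tilde\xi$, $Z_2=-2s\tilde\xi'$ and
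$Z=-s\tilde\xi''$. As $\Gamma$ is torsion-free, this gives
$f(2s)\le f(s)+f(-2)$. Following the binary expansion of $s$, we get
$f(s)\le C\Delta\ln s$ for $s\ge2$.

(a) The sum $\tilde\xi+s\tilde\xi'$ determines $\tilde\xi\bmod s\Gamma$.
Given this class, the sum has entropy at least
$\Ent(s\tilde\xi')=\Ent(\tilde\xi)$. So
$\Ent(\tilde\xi\bmod s\Gamma)\le f(s)$.

(b) The function $e^{-t\mathcal E}$ has nonnegative Fourier coefficients, so
$Y$ is the most likely coset of $Y$ in $X$. Hence
\[
\ln\frac{M_j(X)}{M_j(Y)}\le\Ent(\xi\bmod Y)\le\Ent(\tilde\xi\bmod s\Gamma).
\]

(c) Every atom $p_i$ of $\xi$ is at most $1/2$. Order $\Gamma$
lexicographically. The conditional mean of
$\operatorname{sgn}(\tilde\xi-\tilde\xi')$ given $\tilde\xi'$ has mean zero
and second moment $(1-\sum p_i^3)/3\ge1/4$. By Pinsker's inequality, the
mutual information of $\tilde\xi'$ and $\tilde\xi-\tilde\xi'$ is at least
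$1/8$. This mutual information equals $f(-1)\le C\Delta$.

(d) Put $\lambda=P_j(X')/P_j(X)$. Since $P_{j-1}(X')\le P_{j-1}(X)$, we have
$\Delta_j(X')\le\Delta+\ln(1/\lambda)$. Part (b), applied to $X'$, gives
\[
p^g\lambda=M_j(X')/M_j(X)\le p^{C(\Delta+\ln(1/\lambda))}.
\]
So $g\le C(\Delta+\ln(1/\lambda))$, which is the claim.
\end{proof}

\subsection{Counting subgroups with narrower rows}\label{sec:moments}

\begin{proof}[Proof of Proposition~\ref{prop:moments}(a)]
Write $G=\bigoplus_{i=1}^l\Z/n_i$ with $n_{i+1}\mid n_i$ and $n_l\ge2$. An
embedding of $G$ in $\T^d$ is given by the images
$\theta_1,\ldots,\theta_l$ of the generators. Put
$X_i=\langle\theta_1,\ldots,\theta_i\rangle$ and $X=X_l$. There are at least
$|G|^d/2$ embeddings, so it suffices to bound the sum of $P_{2\ell}(X)^d$
over them by $N^C$.

\emph{Choosing two scales.}
Choose $j'\in[1,\ell]$ and $j\in(\ell,2\ell]$ to minimize the value of
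$\Delta_\bullet(X)$ in these two ranges, and put
$r=\lfloor\Delta_j(X)\rfloor+1$. Call $(j',j,r)$ the \emph{type} of the
embedding. The values in the first range add up to at most $\ln|G|$, so
$\Delta_{j'}(X)\le\epsilon d$. Those in the second range add up to at least
$\ell(r-1)$, so
\begin{equation}\label{eq:gain}
P_{2\ell}(X)^d\le e^{-h\ell(r-1)}P_{j'}(X)^hP_j(X)^{h+1}.
\end{equation}
By \eqref{eq:mono}, every $X_i$ satisfies
\begin{equation}\label{eq:adm}
\Delta_{j'}(X_i)\le\epsilon d,\qquad\Delta_j(X_i)\le r.
\end{equation}

\emph{Adding one generator.}
Fix a type, and put $\lambda_i=P_j(X_i)/P_j(X_{i-1})$ and
$\lambda_i'=P_{j'}(X_i)/P_{j'}(X_{i-1})$. We claim that, for fixed
$X_{i-1}$,
\begin{equation}\label{eq:step}
\sum_{\theta_i}(\lambda'_i)^h\lambda_i^{h+2-i}\le2n_i^{\,i+Cr}.
\end{equation}
The sum is over all $\theta_i$ that extend the embedding and satisfy
\eqref{eq:adm}.

Sample $h$ rows of scale $j'$ and then $h+2-i$ rows of scale $j$,
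independently, each conditioned to annihilate $X_{i-1}$. There are $d-i+1$
rows in all. The summand in \eqref{eq:step} is the probability that they all
annihilate $\theta_i$. Condition on this event, and fix a prime $p\mid n_i$.

Let $W\le\T^d[p]$ be the kernel of the rows revealed so far. It contains
$X_i[p]\cong\F_p^i$. Put $g=\dim W-i$, which starts at $d-i$. Each row
lowers $g$ by one unless it annihilates $W$, in which case we say that it
\emph{fails}. Since $(X_i+W)/X_i\cong\F_p^g$, Lemma~\ref{lem:dim}(d) bounds
the probability of failure.

During the first $h$ rows we have $g\ge d/4$. The expected number of
failures there is at most $he^{\epsilon d-cd/4}\le1$. A later row fails with
probability at most $e^{r-cg}$. So the expected number of later failures
that occur while $g\ge(r+1)/c$ is at most
$\sum_{g\ge(r+1)/c}2e^{r-cg}\le C$. The final value $g_p$ of $g$ is either
below $(r+1)/c$ or at most the number of failures just counted. Hence
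$\E g_p\le Cr$.

The kernel of all the rows in $\T^d[n_i]$ has size at most
$\prod_{p^v\parallel n_i}p^{v(i+g_p)}$. By Markov's inequality applied to
the logarithm, this is at most $n_i^{i+Cr}$ with conditional probability at
least $1/2$. Now remove the conditioning and sum over $\theta_i$. Half of the
left side of \eqref{eq:step} is at most the expected size of this kernel,
counted only when that size is at most $n_i^{i+Cr}$. This proves
\eqref{eq:step}.

\emph{Multiplying the steps.}
We have
\[
P_{j'}(X)^hP_j(X)^{h+1}
=\prod_i(\lambda'_i)^h\lambda_i^{h+2-i}\cdot\prod_i\lambda_i^{i-1}.
\]
Since $n_{i+1}X\le X_i$, Lemma~\ref{lem:dim}(b) bounds the last product:
\[
\prod_i\lambda_i^{i-1}
=\prod_in_i^{1-i}\cdot\prod_{i=1}^{l-1}\frac{M_j(X)}{M_j(X_i)}
\le|G|^{Cr}\prod_in_i^{1-i}.
\]
Sum over $\theta_l,\ldots,\theta_1$ in turn, using \eqref{eq:step}. The
embeddings of one type contribute at most $N^{Cr}$ to the sum of
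$P_{j'}(X)^hP_j(X)^{h+1}$. By \eqref{eq:gain}, the total that we must bound
is at most
\[
\ell^2\sum_{r\ge1}N^{Cr}e^{-h\ell(r-1)}.
\]
For small $\epsilon$ this geometric series has ratio at most $1/2$, and the
bound $N^C$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}(b)]
Put $M=|X|P(X)\ge1$. Suppose first that $M\ge2$. Then $M_j(X)\ge2$ for all
$j\le3\ell$, by \eqref{eq:sandwich}. Lemma~\ref{lem:dim}(c) gives
$M\le M_{3\ell}(X)\le e^{-c\ell}M_{2\ell}(X)$. By part (a), these groups
contribute at most $e^{-c\ell d}N^C\le N^{-2}/2$ to $\E_XM^d$.

If $M<2$, then $M^d-1\le d2^d(M-1)$. Under a uniformly random embedding, an
element of $G$ of order $q>1$ goes to a uniformly random point $\xi$ of order
$q$. If $q\le u$, then $\prod_i\widehat\mu(\xi_i)=0$. If $q>u$, we use that
at least half of the points of $\T^d[q]$ have order $q$. The mean of the
product is then at most $2\mu(q\Z)^d\le2u^{-d}$. Hence
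$\E_X(M-1)\le2Nu^{-d}$. These groups contribute at most
$d2^{d+1}Nu^{-d}\le N^{-2}/2$ to $\E_X(M^d-1)$.

Adding the two contributions and using $M^{2h}\le M^d$ finishes the proof.
\end{proof}

\section*{AI disclosure}
This manuscript, including its proofs, was produced by an AI system. It has
not been refereed.

\end{document}
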